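\documentclass[twocolumn,prc,aps,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Efimov resonance positions from the van der Waals length\\ beyond the Born-Oppenheimer approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytic formulas that express Efimov resonance positions through the van der Waals length reduce the three-body problem to one channel and assume its short-range phase. We derive this phase from the full three-body equation by continuing the van der Waals coefficient from repulsion to attraction. For two bosons of mass $M$ with a deep van der Waals potential, in zero-range resonance with an atom of mass $m$, we obtain a closed formula for the positions. Its relative error is of order $(m/M)^2$, whereas the Born-Oppenheimer formula errs at order $m/M$. The nonadiabatic collision of the heavy pair adds no phase, but it causes a universal loss that survives as $M/m\to\infty$. Two further results require no expansion. If the bosons react on contact, the inelasticity parameter is $\eta=\pi s/4$ at every mass ratio, where $s$ is the Efimov exponent. For three identical bosons, a $1/R^6$ three-body attraction of any smooth hyperangular shape has the quantum reflection probability $e^{-\pi s}=4.2\%$, too small to pin the resonances.
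\end{abstract}

\maketitle

Three particles with resonant pair interactions support a geometric series of bound states, as Efimov found in 1970 \cite{Efimov}. In a cold gas, each of these trimers reaches the three-atom threshold at a negative scattering length $a=a_-^{(N)}$ and enhances the recombination loss there \cite{Kraemer}. At large $|a|$ the loss coefficient has the form \cite{BH,Helfrich}
\begin{equation}
L_3\propto\frac{a^4\sinh2\eta}{\sin^2[s\ln(a/a_-^{(N)})]+\sinh^2\eta},
\label{loss}
\end{equation}
and consecutive positions differ by the factor $e^{\pi/s}$. Zero-range theory determines the exponent $s$, which is $1.00624$ for identical bosons. It leaves open the overall position of the series and the inelasticity parameter $\eta$.

Experiments on identical bosons found the first resonance near $-9$ times the van der Waals length $r_{vdW}$ \cite{Berninger}. Chin \cite{Chin} attributed this to quantum reflection from a $1/R^6$ attraction in the hyperradius $R$. He placed a node at the mean scattering length of this potential and obtained a formula for all $a_-^{(N)}$, with $a_-^{(1)}=-9.48\,r_{vdW}$. Numerical work then gave $-9.73(3)\,r_{vdW}$ for a hard-core van der Waals pair potential. It traced the universality to a three-body barrier caused by pair correlations \cite{Wang,Naidon}.

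Chin left the case of unequal masses open. For two identical bosons A and a third atom X, Wang {\it et al.} \cite{WangHet} found universality numerically, and explained it for heavy A in the Born-Oppenheimer (BO) approximation. The best analytic result is that of Oi, Naidon and Endo \cite{Oi}, who took the AX interaction to have zero range and solved the BO equation in closed form. Their formula assumes that the three-body short-range phase equals that of the isolated AA pair. They note that nonadiabatic effects may invalidate this assumption. A large mass ratio does not remove the difficulty. The heavy atoms accelerate without limit in a deep $-1/r^6$ well, so the light atom eventually fails to follow them.

The goal of this paper is to find the short-range phase without the adiabatic approximation. We relate the attractive potential to the repulsive one, which has no deep dimers and obeys a variational principle. Continuation in the strength of a singular potential is known for two bodies \cite{Voronin}. So is the link between phase averages and absorption \cite{Mello,Camblong,Christianen}. The new elements here are the exact consequences for coupled three-body channels, the reality of the amplitude for one nonadiabatic collision, and the resulting formula, Eq.~(\ref{main}).

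We begin with two bosons of mass $M$ and a third particle of mass $m$. Define the angles $\theta$ and $\varphi$ by
\begin{equation}
\tan^2\theta=\frac{m}{2M+m},\qquad \varphi=\frac{\pi}{2}-2\theta .
\end{equation}
Let ${\bf x}$ be the separation of the two bosons. Let ${\bf y}$ be $2\tan\theta$ times the position of the third particle relative to their midpoint. We write $x=R\cos\alpha$ and $y=R\sin\alpha$, and denote all hyperangles by $\Omega$. At zero energy and zero total angular momentum,
\begin{equation}
\Big[-\nabla_x^2-\nabla_y^2+\frac{\lambda\,U(\Omega)}{R^6}\Big]\Psi=0 .
\label{schr}
\end{equation}
The physical coupling is $\lambda=-\beta^4$, with $\beta=(MC_6/\hbar^2)^{1/4}=2r_{vdW}$.

A resonant pair $j$ is in contact on a plane in the six-dimensional space. At a small distance $x_j=R\sin\alpha_j$ from this plane, we impose $\Psi\propto1/x_j-1/a'$, where $a'=2a\sin\theta$. We treat two systems:

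(i) Three identical bosons, with all three pairs resonant, $U$ any smooth positive symmetric function, and a hard wall at $R=\epsilon$. A constant $U$ gives the molecular potential of Ref.~\cite{Chin}.

(ii) The AAX system, with the two AX pairs resonant on the planes ${\bf y}=\pm{\bf x}\tan\theta$. Here $U=\cos^{-6}\alpha$, so the potential is the pair potential $\lambda/x^6$, and the wall is at $x=\epsilon$. This is the nondipolar model of Ref.~\cite{Oi} before the BO approximation is made.

A deep potential means $\epsilon\to0$ at fixed $\beta$.

We first relate the resonance positions to the wavefunction at $1/a=0$. Away from the contact planes, the free equation is solved by $R^{-2+i\nu}Y_\nu$, where
\begin{equation}
Y_\nu(\Omega)=\sum_j\frac{\sinh[\nu(\pi/2-\alpha_j)]}{\sin\alpha_j\cos\alpha_j}.
\end{equation}
On one plane, the angles $\alpha_k$ of the other planes equal $2\theta$. Near that plane, therefore, $Y_\nu\simeq\sinh(\pi\nu/2)[R/x_j-G(\nu)]$, with
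\begin{equation}
G(\nu)=\nu\coth\frac{\pi\nu}{2}-\frac{2n\sinh\varphi\nu}{\sin2\varphi\,\sinh(\pi\nu/2)} .
\label{G}
\end{equation}
Here $n=2$ in case (i) and $n=1$ in case (ii). The only real zeros of $G$ are $\nu=\pm s$, which defines $s$. For $1/a=0$ and $R\gg\beta$, the solution of Eq.~(\ref{schr}) is $R^{-2}F(R)Y$, where $Y$ is $Y_s$ normalized to one and
\begin{equation}
F\propto\sin[s\ln(R/R_0)],\qquad R_0=|R_0|e^{-i\eta/s}.
\label{node}
\end{equation}
The node $R_0$ is complex when flux is lost to deep dimers.

For $a<0$ we use the known Mellin method \cite{Gogolin,Helfrich}. Write
\begin{equation}
\Psi=\frac1{R^2}\int d\nu\,A(\nu)\Big(\frac{R}{|a'|}\Big)^{i\nu}\frac{Y_\nu}{\sinh(\pi\nu/2)},
\end{equation}
with the contour just above the real axis. The contact condition becomes $A(\nu+i)=-G(\nu)A(\nu)$. In terms of the positive even function $h(\nu)=G(\nu)/(\nu^2-s^2)$, it is solved for $0<{\rm Im}\,\nu<1$ by
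\begin{align}
A(\nu)&=\Gamma(is-i\nu)\,\Gamma(-is-i\nu)\,e^{B(\nu)},\nonumber\\
B(\nu)&=\frac i2\int_{-\infty}^{\infty}d\mu\,\ln h(\mu)\coth\pi(\mu-\nu),
\end{align}
where the limits are taken symmetrically. Indeed, the Gamma functions supply the factor $-(\nu^2-s^2)$, and the pole of the hyperbolic cotangent gives $B(\nu+i)-B(\nu)=\ln h(\nu)$.

For $R\gg|a'|$, the pole at $\nu=2i$ gives $\Psi\sim R^{-4}$, as required of a trimer at threshold. For $R\ll|a'|$, the poles at $\nu=\pm s$ give $F\propto\sin[s\ln(R/|a'|)+\Delta]$, with
\begin{align}
\Delta&=J-\arg\Gamma(1+2is),\nonumber\\
J&=\frac12\,{\rm P}\!\!\int_0^\infty\!\frac{\sinh(2\pi s)\,\ln h(\nu)\,d\nu}{\sinh\pi(\nu-s)\,\sinh\pi(\nu+s)} .
\label{Delta}
\end{align}
Matching to Eq.~(\ref{node}) yields, for large $N$,
\begin{equation}
a_-^{(N)}=-\frac{|R_0|}{2\sin\theta}\exp\Big(\frac{N\pi+\Delta}{s}\Big).
\label{pos}
\end{equation}

As a check, take identical bosons. The kernel in Eq.~(\ref{Delta}) is close to a step, so $J\simeq-\int_0^s\ln h\,d\nu+(\ln h)'(s)/12\simeq0.155$. The trimer wavenumbers at $1/a=0$ are $\kappa_*=(2/R_0)\exp\{[\arg\Gamma(1+is)-N\pi]/s\}$. Hence $\kappa_*a_-\simeq-1.51$, the known value \cite{Gogolin}.

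The problem is now to find $R_0$ at $1/a=0$. Suppose first that the potential is repulsive, $\lambda>0$. The barrier keeps the atoms away from the wall, so $R_0$ has a real limit as $\epsilon\to0$. The only remaining length is $\lambda^{1/4}$, and the limit must be $c\lambda^{1/4}$ with a real constant $c$. We call $\rho=c\beta$ the repulsive node. We measure the physical reflection amplitude from it:
\begin{equation}
F\propto\Big(\frac R\rho\Big)^{-is}-S\Big(\frac R\rho\Big)^{is},\qquad S=\Big(\frac{\rho}{R_0}\Big)^{2is}.
\label{S}
\end{equation}
Thus $|S|=e^{-2\eta}$ and $|R_0|=\rho\exp(-\arg S/2s)$.

Now let $\lambda=\beta^4e^{-i\vartheta}$, where $\vartheta$ runs from $0$ (repulsion) to $\pi$ (attraction). In between, the potential absorbs. The solution with unit incoming amplitude is then unique and analytic in $\lambda$, and flux conservation gives $|R_0^{-2is}|\le1$. Define
\begin{equation}
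w=q\,\Big(\frac{c\lambda^{1/4}}{R_0}\Big)^{2is},\qquad q=e^{-\pi s/2}.
\label{w}
\end{equation}
By dimensional analysis, $w$ depends only on $\Lambda=\lambda/\epsilon^4$. It is analytic for ${\rm Im}\,\Lambda<0$, and $|w|\le qe^{s\vartheta/2}\le1$. On the attractive axis it equals $S$. On the repulsive axis it tends to $q$ as $\Lambda\to+\infty$.

Lindel\"of's theorem \cite{Titchmarsh} states that a bounded analytic function in a half plane, with a limit along one boundary ray, has the same limit along every interior ray. Such a function is also the Poisson integral of its boundary values. These therefore converge weakly to the same limit under dilation. Let $\langle\cdots\rangle$ denote the average over wall positions in an interval $(\epsilon,\epsilon+\sigma\epsilon)$, in the limit $\epsilon\to0$ with any fixed $\sigma>0$. This is an average over the short-range phase at fixed $r_{vdW}$. Applying the theorem to $w^k$ gives
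\begin{equation}
\langle S^k\rangle=e^{-k\pi s/2},\qquad k=1,2,\dots
\label{moments}
\end{equation}
No decoupling of channels has been assumed.

The same theorem gives the amplitude when everything that falls to short distances is absorbed. This boundary condition is obtained by taking $\epsilon\to0$ at $\vartheta<\pi$, and then $\vartheta\to\pi$ \cite{Voronin}. Since $w\to q$ on each interior ray,
\begin{equation}
S=e^{-\pi s/2},\qquad \eta=\frac{\pi s}{4},\qquad |R_0|=\rho .
\label{absorb}
\end{equation}

For three identical bosons, Eq.~(\ref{absorb}) says that the quantum reflection probability is $e^{-\pi s}=4.2\%$. It does not depend on $U(\Omega)$. This excludes the possibility, raised in Ref.~\cite{Chin}, that hyperangular structure strengthens the reflection from a $1/R^6$ attraction.

With a reflecting wall, system (i) has no loss channel, so $|S|=1$. The moments (\ref{moments}) then fix the distribution of $\arg S$ as $(1-q^2)/(2\pi|S-q|^2)$. The probability that a member of the series (\ref{pos}), extrapolated to low $N$, falls between $-10\,r_{vdW}$ and $-9\,r_{vdW}$ is at most
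\begin{equation}
\frac{1+q}{1-q}\,\frac{s}{\pi}\ln\frac{10}{9}<5.2\% .
\end{equation}
The figure of 95\% in Ref.~\cite{Chin} is thus a property of the sharp edge of the square well used there.

For the AAX system, Eq.~(\ref{absorb}) describes two particles A with universal short-range loss \cite{Idziaszek}, such as reactive molecules. At every mass ratio, their resonances lie exactly where they would lie if the sign of $C_6$ were reversed, and $\eta$ depends on the masses alone. For two bosonic NaK molecules and a K atom, Eq.~(\ref{G}) gives $s=0.55$, so the model predicts $\eta=0.43$.

We turn to ordinary atoms, which bounce off the core. The phase of the bounce is now a two-body quantity, known from the AA scattering length \cite{GF}:
\begin{equation}
a_{AA}=\bar a\Big[1-\tan\Big(\Phi-\frac\pi8\Big)\Big],\qquad \Phi=\frac{\beta^2}{2\epsilon^2}-\frac\pi4 .
\label{GFeq}
\end{equation}
Here $\bar a=4\pi\Gamma(1/4)^{-2}r_{vdW}$. The factor $e^{2i\Phi}$ is the value on the attractive axis of the analytic function
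\begin{equation}
\zeta=-i\,e^{-\sqrt\Lambda}.
\end{equation}
On the repulsive axis, $\zeta$ is the tunneling factor for reaching the wall and coming back. We can therefore learn about the bounce from the exponentially small effect of the wall in the repulsive problem.

Take $\lambda>0$. Let $\Psi_0$ be the real solution without a wall, normalized by $F=\sin[s\ln(R/\rho)]$. Let $\Psi_\epsilon$ be the real solution with the wall, for which $F=\sin[s\ln(R/\rho)-\delta]$. Both obey the same contact conditions, so Green's identity gives
\begin{equation}
s\sin\delta=\oint_{x=\epsilon}\Psi_0\,\partial_x\Psi_\epsilon .
\label{green}
\end{equation}

As $x\to0$, the pair tunnels with the wavenumber $\sqrt\lambda/x^3$. The AX scattering amplitude at this wavenumber vanishes as $x^3$, so the third atom decouples. Both solutions take the two-body form
\begin{align}
\Psi_0&\simeq x^{1/2}e^{-z}\,\chi(\hat{\bf x},{\bf y}),\qquad z=\frac{\sqrt\lambda}{2x^2},\nonumber\\
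\Psi_\epsilon&\simeq x^{1/2}\big(e^{-z}-e^{-\sqrt\Lambda}e^{z}\big)\chi(\hat{\bf x},{\bf y}),
\label{short}
\end{align}
with one real function $\chi$.

This function is square integrable. At fixed $x$, the third atom sees two resonant centers a distance $d=2x\tan\theta$ apart. Its energy is at least $-\omega^2/d^2$, where $\omega=e^{-\omega}=0.5671$ \cite{Fonseca}. The norm $u(x)$ of $x\Psi_0$ over $\hat{\bf x}$ and ${\bf y}$ therefore obeys $u''\ge(\lambda/x^6-\omega^2/d^2)u$. Comparison with the decaying solution of the corresponding equality gives $u=O(x^{3/2}e^{-z})$, as required.

Inserting Eq.~(\ref{short}) into Eq.~(\ref{green}) gives $s\delta\simeq2\sqrt\lambda\,\|\chi\|^2e^{-\sqrt\Lambda}$. Now define
\begin{equation}
f(\Lambda)=\frac1\zeta\,\frac{w-q}{1-qw}.
\label{f}
\end{equation}
On the repulsive axis $w=qe^{-2i\delta}$. As $\Lambda\to+\infty$, it follows that $f$ tends to
\begin{equation}
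Z=\frac{2\sqrt\lambda\,\|\chi\|^2}{s\sinh(\pi s/2)} .
\label{Z}
\end{equation}
This number is real and positive. By dimensional analysis it depends only on the mass ratio.

On the attractive axis $|\zeta|=1$, so $|f|\le1$ there. Inside the half plane, $f$ grows at most as $\exp|\Lambda|^{1/2}$, because $|w|\le1$. The Phragm\'en-Lindel\"of principle \cite{Titchmarsh} then shows that $f$ is bounded for $|\Lambda|>1$, and Lindel\"of's theorem applies again. For the physical problem we obtain, at every mass ratio,
\begin{equation}
S=\frac{q+fe^{2i\Phi}}{1+qfe^{2i\Phi}},\qquad \langle f\rangle=Z,\qquad 0<Z\le1 .
\label{bounce}
\end{equation}
The average $\langle f\rangle$ is the amplitude for paths with exactly one bounce, normalized to its one-channel value. Nonadiabatic transitions reduce this amplitude but cannot change its phase, provided the phase is measured from the repulsive node. The formula of Ref.~\cite{Oi} corresponds to $f=1$, with $s$ and $\rho$ replaced by their BO values.

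Two tasks remain: to calculate $\rho$, and to estimate the paths with several bounces. We do both for $M\gg m$, where $s\simeq\omega/2\theta\simeq\omega\sqrt{M/2m}$ is large.

For one channel with the repulsive potential $b^4/R^6$, the regular solution is $F=K_{is/2}(b^2/2R^2)$. Its form at small argument gives the node
\begin{equation}
\rho(b)=\frac b2\exp\Big[-\frac{\arg\Gamma(1+is/2)}{s}\Big].
\label{rhob}
\end{equation}
We bracket the full repulsive problem between two problems of this kind. A bar will denote the hyperangular average with weight $Y^2$.

For any hyperangular function $v$, the Cauchy-Schwarz inequality gives
\begin{equation}
\langle v|U|v\rangle\ge|\langle Y|v\rangle|^2\big/\,\overline{U^{-1}} .
\end{equation}
The Hamiltonian is thus bounded below by one in which the potential acts in the Efimov channel only. The other channels then decouple and have no bound states. By the min-max principle, the trimer energies, which scale as $-\rho^{-2}$, are ordered accordingly. At every mass ratio, therefore,
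\begin{equation}
\rho\ge\rho(b_-),\qquad b_-=\beta\,\big(\overline{\cos^6\alpha}\big)^{-1/4}.
\label{lower}
\end{equation}

For the opposite bound we use the trial functions $R^{-2}F(R)Yg$. The smooth factor $g$ vanishes for $x<\ell/2$ and equals one for $x>\ell$, where $\ell=\min(R/2,\beta)$. It differs from one only for $\alpha>\pi/3$, where $Y^2$ is exponentially small in $s$. We obtain the one-channel problem with $b_+^4=\beta^4\overline U$, the average being restricted to $\alpha<\pi/3$. The remaining terms are exponentially small in $s$ and fall as $\beta/R^3$ at large $R$. Hence $\rho\le\rho(b_+)$ up to an exponentially small correction.

At large $s$, the weight $Y^2$ is concentrated at $\alpha=O(1/s)$. In the product $\overline U\;\overline{U^{-1}}$ the terms linear in $\alpha^2$ cancel. The two bounds therefore agree up to a relative error $O(s^{-4})$.

To this accuracy we need only the leading term of $\overline{\sin^2\alpha}$. At leading order $Y$ is the two-center state $\sum_je^{-\omega r_j/d}/r_j$, where $r_j$ is the distance from ${\bf y}$ to center $j$. The direct terms of its square have $\overline{y^2}/d^2=1/(2\omega^2)+1/4$. In spheroidal coordinates, the cross term is found to have the relative weight $\omega$ and $\overline{y^2}/d^2=1/(2\omega^2)+1/(2\omega)+1/12$. With $d/x\simeq\omega/s$, these combine to give
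\begin{equation}
\overline{\sin^2\alpha}=\frac1{s^2}\Big[\frac12+\frac{\omega^2(9+\omega)}{12(1+\omega)}\Big]+O(s^{-4}).
\end{equation}
Since $b_\pm/\beta\simeq1+\frac34\overline{\sin^2\alpha}$, we find
\begin{align}
\rho&=\rho(\beta)\big[1+\gamma/s^2+O(s^{-4})\big],\nonumber\\
\gamma&=\frac38+\frac{\omega^2(9+\omega)}{16(1+\omega)}=0.4977 .
\label{gamma}
\end{align}

The paths with several bounces can be estimated semiclassically. The light atom stops following the heavy pair at $x\sim\beta/s$. There its cloud has the size $1/p_s\sim\beta/s^2$ in the coordinate ${\bf y}$. The action of the pair in this region is of order $s^2$, so the pair moves classically. After one bounce, the light atom is either bound again or free with momentum ${\bf p}$. In the first case the three atoms leave in the Efimov channel, apart from the reflection $q$ already included in Eq.~(\ref{bounce}). In the second case the amplitude $T({\bf p})$ varies on the scale $p_s$, and normalization gives $|T|^2=O(p_s^{-3})$.

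After such a release the pair has the energy $-p^2$, so it turns back and bounces again. By time reversal, the amplitude for recapture is also $T$. The two-bounce term is therefore
\begin{equation}
\int d^3p\;T({\bf p})^2\,e^{i\Theta(p)},
\end{equation}
where $\Theta$ is the extra phase of the pair between the bounces. For $\beta p\gg1$, the $1/x^6$ potential gives $\Theta\propto(\beta p)^{2/3}$.

This integral has no stationary point. The derivative $|\Theta'|\sim\beta(\beta p)^{-1/3}$ is the distance the free atom travels between the bounces, and it far exceeds the size of the region where the atom was released. Only the end point $p\lesssim1/\beta$ contributes, giving $(\beta p_s)^{-3}=O(s^{-6})$. Later bounces involve multiples of $\Theta$ and add terms of the same order with decreasing coefficients. Away from threshold resonances of the AA pair, we conclude that $f=Z+O(s^{-6})$ at fixed $\Phi$.

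Since $q$ is exponentially small, $S\simeq Ze^{2i\Phi}$ and $|R_0|\simeq\rho\,e^{-\Phi/s}$. Equations (\ref{pos}), (\ref{GFeq}), (\ref{rhob}) and (\ref{gamma}) now give
\begin{align}
\frac{a_-^{(N)}}{r_{vdW}}=&-\sqrt{\frac{M+m}{2m}}\,\Big[1+\frac{\gamma}{s^2}+O(s^{-4})\Big]\nonumber\\
&\times\exp\frac{N\pi-\Phi+\Delta-\arg\Gamma(1+is/2)}{s},
\label{main}
\end{align}
where
\begin{equation}
\Phi=\frac\pi8+\tan^{-1}\Big(1-\frac{a_{AA}}{\bar a}\Big).
\end{equation}

Equation (\ref{main}) is our principal result. It holds for large $N$, with $s$ the exact zero of Eq.~(\ref{G}) and $\Delta$ given by Eq.~(\ref{Delta}). It contains no adjustable parameter and no assumed node, and its relative error is $O(m^2/M^2)$. The three-body parameter of Ref.~\cite{Oi} misses the term $\gamma/s^2\simeq3.1\,m/M$ even if the exact $s$ is inserted. At the Cs--Li mass ratio, where $s=1.98$, this term is 13\%.

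To see what the nonadiabatic collision does to the widths, we examine $Z$ as $M/m\to\infty$. In Eq.~(\ref{short}), let $\chi$ also depend on the imaginary time $\tau=-x^4/(8\sqrt\lambda)$. Up to terms of relative order $s^{-2}$, Eq.~(\ref{schr}) becomes
\begin{equation}
\partial_\tau\chi=\nabla_y^2\chi,\qquad \tau<0,
\label{heat}
\end{equation}
with resonant contact conditions at two centers whose distance is $d\propto|\tau|^{1/4}$. A rescaling of ${\bf y}$ and $\tau$ sets $d=|\tau|^{1/4}$ and removes all parameters.

At early times $\chi$ is the two-center bound state, and its norm is proportional to $\exp(-2\omega^2|\tau|^{1/2})$. In the original variables this is $\exp(-s^2/8z)$. It matches the one-channel solution $K_{is/2}(z)\simeq\sqrt{\pi/2z}\,\exp(-z-s^2/8z)$ in the range $s^{4/3}\ll z\ll s^2$. The one-channel solution by itself gives $Z=1$ in Eq.~(\ref{Z}). Consequently $Z$ tends to
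\begin{equation}
Z_\infty=\frac{\|\chi(0)\|^2}{\lim_{\tau\to-\infty}\|\chi(\tau)\|^2\,e^{4\omega^2|\tau|^{1/2}}}.
\end{equation}

The bound on the two-center energy gives $\partial_\tau\ln\|\chi\|\le\omega^2/d^2$. Equality holds only if $\chi$ is the instantaneous bound state, and that state does not solve Eq.~(\ref{heat}) when the centers move. Hence $Z_\infty<1$. The centers are attractive, so $\chi$ is at least as large as under free diffusion, and $Z_\infty>0$. The inelasticity parameter thus tends to a nonzero constant,
\begin{equation}
\eta\to-\tfrac12\ln Z_\infty>0,
\end{equation}
independent of $r_{vdW}$, $a_{AA}$ and the masses. The BO equation gives $\eta=0$. With a zero-range AX interaction and a deep AA potential, it therefore misses an effect of order one however large the mass ratio is.

To conclude, we have tied the three-body parameter of an attractive van der Waals potential to that of the repulsive one. For three identical bosons, this gives the quantum reflection from any smooth $1/R^6$ three-body attraction and the full distribution of the resonance positions. For two reactive particles and an atom, it gives $\eta=\pi s/4$ at every mass ratio. For two heavy atoms and a light one, it shows that the two-body phase carries over to the three-body problem while the amplitude does not. It also yields the resonance positions one order in $m/M$ beyond the BO approximation.

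These results have limits. Equations (\ref{moments}), (\ref{absorb}), (\ref{bounce}) and (\ref{lower}) involve no expansion in the mass ratio. They use the standard existence, analyticity and asymptotic properties of scattering solutions, which we have not proved as mathematical theorems. Equation (\ref{main}) also uses the semiclassical estimate of repeated bounces, which is an asymptotic argument and not a rigorous bound. We have not evaluated $Z_\infty$.

A finite AX effective range $r_e$ changes the Efimov potential by a fraction of order $r_e/x$. At the crossover $x\sim\beta/\sqrt s$, this shifts the phase by an amount of order $s^{3/2}r_e/\beta$. The shift is not small for Li--Cs, so we make no comparison with those data. Polar molecules, whose mutual $C_6$ is very large, come closer to the model. Finally, we have not derived the constant for three identical atoms whose resonance arises from the van der Waals pair potential itself. For that constant, the numerical results \cite{Wang,Naidon} remain the reference.

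\end{document}
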